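\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=0.8in, bottom=0.9in, left=0.9in, right=0.9in]{geometry}
\usepackage{hyperref}

\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\Step{\mathrm{Step}}
\def\Dist{\mathrm{Dist}}
\def\Freeze{\textsc{Freeze}}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Reverse Shortest Paths in Weighted Unit-Disk and Disk Graphs\\ in $n(\log n)^{O(\log\log n)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
For a set $P$ of $n$ points in the plane and a number $r$, the weighted unit-disk graph $G_r(P)$ joins two points whenever their distance is at most $r$, and that distance is the weight of the edge. The {\em reverse shortest path problem} asks for the least $r$ at which two given points are connected in $G_r(P)$ by a path of length at most a given bound $\lambda$. One value of $r$ can be tested in near-linear time, but the fastest known algorithm for finding the optimum takes $\tilde O(n^{8/7})$ time. We give a Las Vegas algorithm with expected running time $n(\log n)^{O(\log\log n)}=n^{1+o(1)}$ in the real RAM, with no assumption on the spread or precision of the input. We obtain the same bound for weighted graphs of disks with arbitrary radii, where the previous bound was $n^{6/5+o(1)}$. Both results follow from a reduction that uses no geometry. For implicitly given undirected graphs with arbitrary nonnegative real weights, the reverse problem costs only a factor $(\log n)^{O(\log\log n)}$ more than two basic shortest path operations.
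\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane. For $r\ge0$, the {\em unit-disk graph} $G_r(P)$ has an edge between every two points of $P$ at Euclidean distance at most $r$. In the {\em weighted} case the weight of an edge is the distance between its ends, and in the {\em unweighted} case it is one. More generally, the vertices may be disks of arbitrary radii, two disks being adjacent when the gap between them is at most $r$. The weight of an edge is then either the distance between the centers or the gap. We call these {\em weighted disk graphs}.

These graphs can be dense, but shortest paths from one source can be computed in near-linear time. Cabello and Jej\v{c}i\v{c}~\cite{CJ} solved the unweighted unit-disk case in $O(n\log n)$ time. Wang and Xue~\cite{WX} solved the weighted case in $O(n\log^2n)$ time; see also~\cite{BW}. Kaplan, Katz, Saban, and Sharir~\cite{KKSS} obtained $\tilde O(n)$ expected time for weighted disk graphs.\footnote{The notation $\tilde O(\cdot)$ hides polylogarithmic factors. Logarithms are to base two.}

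In the {\em reverse shortest path} (RSP) problem we are also given two distinct vertices $s,t$ and a number $\lambda$. We seek the least value $r^*$ of $r$ for which the graph has an $s$-$t$ path of length at most $\lambda$ (with $r^*=\infty$ if there is none). One shortest path computation decides whether $r\ge r^*$. For integer coordinates with few bits, bisection on $r^2$ therefore solves the unit-disk problem. For real coordinates, the model used throughout this line of work, the difficulty is to find values of $r$ that are worth testing. Binary search over all interpoint distances, suggested in~\cite{CJ}, relies on distance selection, whose best known running time is $O(n^{4/3})$~\cite{Wang}. Parametric search~\cite{Megiddo} needs a shallow parallel version of the decision algorithm, and none with near-linear work is known.

Wang and Zhao~\cite{WZ} were the first to go below $n^{4/3}$. Their deterministic algorithms take $O(n^{5/4}\log^{7/4}n)$ time in the unweighted case and $O(n^{5/4}\log^{5/2}n)$ time in the weighted case. Kaplan et al.~\cite{KKSS} applied the randomized shrink-and-bifurcate technique of Ben Avraham et al.~\cite{AFKKS} and obtained $n^{6/5+o(1)}$ time for unit disks and $n^{5/4+o(1)}$ time for arbitrary disks. Chan and Huang~\cite{CH} improved the bounds to $\tilde O(n^{8/7})$ for weighted unit-disk graphs, $\tilde O(n^{9/8})$ for unweighted ones, and $n^{6/5+o(1)}$ for arbitrary disks. To our knowledge these are the best published bounds, and the exponent $8/7$ persists in recent work on related graphs~\cite{KSS}. Chan and Huang named near-linear time as the goal and regarded it as far out of reach. Har-Peled~\cite{HarPeled} showed that bifurcation is essentially optimal for the abstract tree search problem that it solves.

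In this paper, we remove the polynomial gap between deciding and optimizing. We solve the RSP problem in
\[
n\,(\log n)^{O(\log\log n)}
\]
expected time for weighted unit-disk graphs (Theorem~\ref{thm:unit}) and for weighted disk graphs with arbitrary radii (Theorem~\ref{thm:disk}). The exponent $1$ is optimal. Both results come from a general reduction (Theorem~\ref{thm:general}). It applies to any undirected graph with nonnegative real weights whose edges appear as a parameter grows. It accesses the graph only by inspecting single pairs and by running two operations on induced subgraphs: Dijkstra's algorithm from labeled sources, and one round of the Bellman--Ford algorithm. It uses neither distance selection nor parallelism.

\subsection{Our approach}
\label{sec:approach}

Like earlier algorithms, ours keeps an interval $(r_1,r_2]$ that contains $r^*$ and shrinks it by calling the decision algorithm. Let $G^-$ be the graph at $r_1$ and $G^+$ the graph just below $r_2$. Once the distances from $s$ are the same in $G^-$ and $G^+$, we know that $r^*=r_2$. Earlier algorithms get there by simulating one run of the decision algorithm at $r^*$. We instead make $G^-$ and $G^+$ agree from {\em most sources}, over longer and longer ranges.

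\paragraph{Random sources.}
Informally, a source is {\em safe} up to range $R$ if the two graphs agree on its distances up to $R$. If we make $N$ random sources safe, then all but an expected $O(1/N)$ fraction of the sources become safe with them. Moreover, only $O(\log N)$ of the sampled sources need any work, because the rest are already safe when we reach them.

\paragraph{Doubling the range.}
Suppose that all but $m/K$ of the $m$ vertices are safe up to range $R$. A path of length less than $2R$ between two safe vertices splits into two halves, each controlled by one of its ends. So, within range $2R$ of a safe source, the two graphs can disagree only at the $m/K$ exceptional vertices. We do not know the exceptional set, but shortest path computations in $G^-$ and $G^+$ reveal the part of it that matters to this source. Doubling the range of one source is therefore an instance of the same problem on at most $m/K$ vertices. In all, an instance makes $O(\log^2n)$ recursive calls.

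\paragraph{The depth of the recursion.}
Sampling on an instance with $m$ vertices costs $\tilde O(K^3m)$ time, while a call to the decision algorithm costs $\tilde O(n)$ time however small $m$ is. We can thus afford $K\approx(n/m)^{1/3}$. The ratio $n/m$ then grows doubly exponentially, and the recursion has depth $O(\log\log n)$.

\paragraph{Arbitrary weights.}
If the weights span many scales, as they may for arbitrary disks, $O(\log n)$ doublings of the length are not enough. We use a minimum spanning forest to define at most $K$ vertex sets, in each of which only a polynomial range of scales needs doubling. Every shortest path consists of $O(K)$ pieces, each inside one of these sets. We first double the length within the sets and then double the number of pieces.

\medskip
Several ingredients are borrowed. Lemma~\ref{lem:sample} is the backwards analysis used in Chan's randomized optimization technique~\cite{Chan} and in Clarkson's sampling algorithms~\cite{Clarkson}. Chan and Huang~\cite{CH} also sample vertices to shrink the interval. Using shortest paths from sampled vertices to make most other vertices irrelevant resembles Fineman's betweenness reduction~\cite{Fineman}. The clusters of Section~\ref{sec:ladder} are those of Thorup's component hierarchy~\cite{Thorup}, and the way we cut a path at large clusters resembles the analysis of nearest-vertex shortcuts~\cite{SS}. The geometric subroutines of Section~\ref{sec:disk} follow~\cite{KKSS,WX}. Our contribution is the doubling recursion and its extension to arbitrary weights.

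\paragraph{Outline.}
Section~\ref{sec:pre} sets up the general problem and proves two sampling lemmas. Section~\ref{sec:main} gives the recursive algorithm, assuming one lemma whose proof occupies Section~\ref{sec:ladder}. Section~\ref{sec:disk} treats unit-disk graphs and disk graphs. Section~\ref{sec:con} discusses extensions and open problems.

\section{Preliminaries}
\label{sec:pre}

We work in the real RAM with square roots and random sampling. Let $V$ be a set of $n$ vertices. Every unordered pair $uv$ of distinct vertices has a real {\em key} $\kappa(u,v)$ and a real {\em weight} $w(u,v)\ge0$, both computable in constant time. For $r\in[-\infty,\infty]$, let $G_r$ be the weighted graph formed by the pairs with key at most $r$, and let $G_{<r}$ be the one formed by the pairs with key less than $r$. We call these the {\em threshold graphs}. The RSP problem is defined for the graphs $G_r$ as before.

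A {\em walk} is a sequence of vertices, possibly with repetitions, and its edges are the consecutive pairs. Its length $|Q|$ is the sum of the weights of its edges. A walk with one vertex is {\em trivial}.

A {\em labeling} of $W\subseteq V$ is a function $f:W\to\mathbb R\cup\{\infty\}$. For a threshold graph $G$, we define two labelings of $W$:
\begin{align*}
\Step_G(W,f)(v)&=\min\bigl(\{f(v)\}\cup\{f(u)+w(u,v): u\in W,\ uv\in G\}\bigr),\\
\Dist_G(W,f)(v)&=\min_{u\in W}\ \bigl(f(u)+d_{G[W]}(u,v)\bigr),
\end{align*}
where $d_{G[W]}$ is the distance in the subgraph induced by $W$. We assume that, for every threshold graph and every labeled set of $m$ vertices, both can be computed in $O(T(m))$ expected time, and that $\Step$ also returns a minimizer for each $v$. We assume that $T(m)\ge m$ and that $T(m)/m$ is nondecreasing.

One $\Dist$ computation on $V$ decides whether $r\ge r^*$. We call it the {\em decision algorithm}. We maintain an interval $(r_1,r_2]$ containing $r^*$, initially $(-\infty,\infty]$, and write
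\[
G^-=G_{r_1},\qquad G^+=G_{<r_2}.
\]
Calling the decision algorithm on a value in $(r_1,r_2)$ moves one endpoint to that value. Thus $G^-\subseteq G^+$ at all times, $G^-$ only gains edges, and $G^+$ only loses edges. Given a list of $L$ keys, we can {\em eliminate} them, that is, shrink the interval until $(r_1,r_2)$ contains none of them. By repeated median selection this takes $O(\log L)$ decision calls and $O(L)$ further time.

A {\em quantity} $\Phi$ assigns to each threshold graph a vector with entries in $\mathbb R\cup\{\infty\}$, such that adding edges never increases an entry. For fixed $W$ and $f$, both $\Step(W,f)$ and $\Dist(W,f)$ are quantities. A quantity is {\em frozen} if $\Phi(G^-)=\Phi(G^+)$. By monotonicity, a frozen quantity stays frozen and keeps its value as the interval shrinks. To {\em freeze} a quantity is to shrink the interval until it is frozen.

\begin{lemma}\label{lem:sample}
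Fix quantities $\Phi_1,\ldots,\Phi_M$. Examine $N$ of them in turn, and freeze each one that is not frozen when it is examined.
\begin{enumerate}
\item If the indices are chosen uniformly at random, with or without replacement, then the expected number of freezings is at most $2(1+\ln N)$.
\item If they are chosen with replacement, then the expected number of indices $x$ for which $\Phi_x$ is not frozen at the end is at most $2M/(N+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $\Phi$ {\em changes} at $r$ if $\Phi(G_{<r})\ne\Phi(G_r)$. Let $\alpha(\Phi)$ be the largest such value below $r^*$, or $-\infty$ if there is none. Let $\beta(\Phi)$ be the smallest such value that is at least $r^*$, or $\infty$ if there is none. By monotonicity, $\Phi$ is frozen if and only if it changes at no value in $(r_1,r_2)$, that is, if and only if $r_1\ge\alpha(\Phi)$ and $r_2\le\beta(\Phi)$.

When the $i$-th quantity is examined, the earlier ones are frozen. So it can fail to be frozen only if its $\alpha$ is strictly larger than all earlier ones or its $\beta$ is strictly smaller than all earlier ones. These numbers do not depend on the course of the algorithm, so by symmetry this has probability at most $2/i$. Summing over $i$ gives the first claim. The same bound for an imaginary $(N+1)$-st draw gives the second.
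\end{proof}

\begin{lemma}\label{lem:step}
For any labeled set $(W,f)$, the quantity $\Step(W,f)$ can be frozen with $O(\log^2n)$ decision calls and $O(T(n)\log n)$ further time, both in expectation.
\end{lemma}
\begin{proof}
Regard each entry as a separate quantity and examine all entries in random order. The entry of $v$ depends only on the pairs containing $v$, so we freeze it by eliminating their $|W|-1$ keys. To know which entries are frozen, we evaluate $\Step(W,f)$ in $G^-$ and $G^+$ at the start and after each freezing. By Lemma~\ref{lem:sample}, the expected number of freezings is $O(\log n)$.
\end{proof}

\section{The general case -- the main algorithm}
\label{sec:main}

In this section, we describe a recursive procedure $\Freeze(W,f)$ that freezes $\Dist(W,f)$. Let $m=|W|$; the symbol $n$ always denotes the size of the original instance. If $m\le\sqrt n$, we eliminate the keys of all pairs in $W$ and return. Otherwise we set
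\begin{equation}\label{eq:K}
K=\left\lceil 2(n/m)^{1/3}\right\rceil,\qquad k=m/K.
\end{equation}
Then $K^3m\le27n$, and hence $K^3\,T(m)\le27\,T(n)$. All recursive calls will be on sets of at most $k$ vertices.

In this section and the next, all graphs and walks are restricted to $W$. We write $d^-$ and $d^+$ for the distances in the current graphs $G^-[W]$ and $G^+[W]$.

\subsection{Freezing a job}

A {\em job} is a pair $(U,g)$, where $U\subseteq W$ and $g$ is a labeling of $W$. It defines a quantity $\Phi_{U,g}$. The entry of $v\in W$ in $\Phi_{U,g}(G)$ is the minimum of $g(u)+|Q|$ over all $u\in W$ and all walks $Q$ in $G$ from $u$ to $v$ whose interior vertices lie in $U$. Trivial walks and single edges are allowed. We identify the job with this quantity.

\begin{lemma}\label{lem:job}
A job $(U,g)$ can be evaluated on a threshold graph in $O(T(m))$ expected time. It can be frozen by two applications of Lemma~\ref{lem:step} and one call of $\Freeze$ on the set $U$.
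\end{lemma}
\begin{proof}
Let $g_1$ be the restriction of $\Step_G(W,g)$ to $U$. Let $g_2$ equal $\Dist_G(U,g_1)$ on $U$ and $g$ on $W\setminus U$. A walk with interior in $U$ is either a walk with at most one edge, or an edge followed by a walk inside $U$ followed by an edge. Hence $\Phi_{U,g}(G)=\Step_G(W,g_2)$, which proves the first claim.

To freeze the job, we first freeze $\Step(W,g)$. Now $g_1$ is the same for $G^-$ and $G^+$ and will not change, so we can call $\Freeze(U,g_1)$. After that the same is true of $g_2$, and we freeze $\Step(W,g_2)$.
\end{proof}

The next lemma says that it suffices to put into $U$ those vertices at which $G^+$ currently beats $G^-$.

\begin{lemma}\label{lem:repair}
Let $f'$ be a labeling of $W$ and let $\calC$ be a set of walks closed under taking prefixes. At some moment, let $g=\Dist_{G^-}(W,f')$, and let $U$ be the set of vertices $v$ for which some walk $Q\in\calC$ in $G^+$, from a vertex $u$ to $v$, satisfies $f'(u)+|Q|<g(v)$. Then the following holds at any later moment at which the job $(U,g)$ is frozen. If a walk $Q$ in $G^+$ from $u$ to $v$ consists of a walk of $\calC$ followed by at most one edge, then
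\[
f'(u)+|Q|\ \ge\ \Dist_{G^-}(W,f')(v).
\]
\end{lemma}
\begin{proof}
Write $Q=v_0v_1\cdots v_l$. The case $l=0$ is immediate, so let $l\ge1$. Let $i$ be the largest index in $[1,l-1]$ with $v_i\notin U$, and let $i=0$ if there is none. We claim that $f'(u)+|v_0\cdots v_i|\ge g(v_i)$. For $i=0$ this holds because $g\le f'$. For $i>0$, the prefix $v_0\cdots v_i$ belongs to $\calC$ and was already in $G^+$ when $U$ was defined, so the claim follows from $v_i\notin U$.

The walk $v_i\cdots v_l$ has its interior in $U$. Therefore
\[
f'(u)+|Q|\ge\Phi_{U,g}(G^+)(v)=\Phi_{U,g}(G^-)(v).
\]
The right side is at least $\min_x\bigl(g(x)+d^-(x,v)\bigr)$. Since $G^-$ has only gained edges, $g$ is at least the current $\Dist_{G^-}(W,f')$. The lemma follows from the triangle inequality.
\end{proof}

\subsection{Safe vertices}

A walk from $a$ to $b$ is {\em improving} if it lies in $G^+$ and its length is less than $d^-(a,b)$. A walk that is not improving never becomes improving.

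A {\em class} is a set of walks that contains all trivial walks and is closed under reversal and under taking contiguous subwalks. A vertex $a$ is {\em $\calC$-safe} if no improving walk starting at $a$ consists of a walk of the class $\calC$ followed by at most one edge. A safe vertex stays safe. A walk {\em splits over $\calC$} if it belongs to $\calC$ or has the form $Q_1eQ_2$, where $Q_1,Q_2\in\calC$ and $e$ is an edge.

\begin{observation}\label{obs:two}
If $a$ and $b$ are both $\calC$-safe, then no improving walk from $a$ to $b$ splits over $\calC$.
\end{observation}
\begin{proof}
For a walk of $\calC$ this follows from the safety of $a$. Let $Q_1eQ_2$ be a walk in $G^+$ from $a$ to $b$, and let $y$ be the first vertex of $Q_2$. The safety of $a$ gives $|Q_1e|\ge d^-(a,y)$. The safety of $b$, applied to the reverse of $Q_2$, gives $|Q_2|\ge d^-(y,b)$. The sum is at least $d^-(a,b)$.
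\end{proof}

We will make most vertices safe for larger and larger classes. The classes are provided by the following lemma, which is proved in Section~\ref{sec:ladder}. We call the sequence a {\em ladder}.

\begin{lemma}\label{lem:ladder}
With $O(\log^4n)$ decision calls and $O(T(n)\log^3n)$ further time, both in expectation, we can shrink the interval and define classes $\calC_0,\ldots,\calC_D$ with $D=O(\log n)$ that have the following properties at all later times. Here $U_h(a)$ is the set of last vertices of the improving walks of $\calC_h$ that start at $a$.
\begin{enumerate}
\item[\rm(L1)] $|U_0(a)|\le k$ for every $a\in W$.
\item[\rm(L2)] For $h\ge1$, every improving walk of $\calC_h$ splits over $\calC_{h-1}$.
\item[\rm(L3)] $\calC_D$ contains every shortest path of $G^+[W]$.
\item[\rm(L4)] Given $h$, $a$, and the endpoints of the interval, $U_h(a)$ can be computed in $O(K^2\,T(m))$ expected time.
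\end{enumerate}
\end{lemma}

\subsection{Climbing the ladder}
\label{sec:climb}

After building the ladder, $\Freeze(W,f)$ runs rounds $h=0,1,\ldots,D$. Let $N=4(D+1)K$.

At the start of round $h$ we record the endpoints of the interval. With respect to the recorded interval, every $a\in W$ has the job $\bigl(U_h(a),\,d^-(a,\cdot)\bigr)$. Let $\Psi_{h,a}$ be this job if $|U_h(a)|\le k$, and a constant quantity otherwise. These $m$ quantities are fixed throughout the round, and we compute only those that we sample.

The round draws $N$ vertices $a$ independently and uniformly from $W$. For each of them in turn, we construct $\Psi_{h,a}$ using (L4) and evaluate it in the current graphs $G^-$ and $G^+$. If it is not frozen, we freeze it by Lemma~\ref{lem:job}.

\begin{lemma}\label{lem:climb}
With probability at least $1/2$, after round $D$ there is a set $E$ of at most $k$ vertices such that $d^-(a,v)=d^+(a,v)$ for all $a\in W\setminus E$ and $v\in W$.
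\end{lemma}
\begin{proof}
Let $E_h$ be the set of vertices $a$ for which $\Psi_{h,a}$ is not frozen at the end of round $h$, and let $E=E_0\cup\cdots\cup E_D$. By Lemma~\ref{lem:sample}, the expected size of $E$ is at most
\[
(D+1)\cdot\frac{2m}{N+1}\le\frac k2.
\]
By Markov's inequality, $|E|\le k$ with probability at least $1/2$. Assume that this is the case. We prove by induction on $h$ that every $a\notin E$ is $\calC_h$-safe at the end of round $h$.

We first show that $|U_h(a)|\le k$ at the start of round $h$. For $h=0$ this is (L1). For $h\ge1$, consider any $b\notin E$. By induction, both $a$ and $b$ are $\calC_{h-1}$-safe. By (L2) and Observation~\ref{obs:two}, no improving walk of $\calC_h$ joins them. Hence $U_h(a)\subseteq E$, and so $|U_h(a)|\le k$.

Thus $\Psi_{h,a}$ is the job of $a$. Since $a\notin E_h$, it is frozen at the end of the round. Apply Lemma~\ref{lem:repair} with $\calC=\calC_h$ and with the labeling $f'$ that is $0$ at $a$ and $\infty$ elsewhere. The set $U$ of that lemma is $U_h(a)$, and its conclusion says that $a$ is $\calC_h$-safe. This completes the induction.

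By (L3), no shortest path of $G^+$ starting at a $\calC_D$-safe vertex $a$ is improving. So $d^+(a,v)\ge d^-(a,v)$ for all $v$. The reverse inequality holds because $G^-\subseteq G^+$.
\end{proof}

\subsection{Terminating the algorithm}

So far we have not used the labeling $f$. After round $D$, we compute
\[
g=\Dist_{G^-}(W,f),\qquad U=\{v\in W:\Dist_{G^+}(W,f)(v)<g(v)\}.
\]
If $|U|\le k$, we freeze the job $(U,g)$ and return. Otherwise we repeat the rounds of Section~\ref{sec:climb} with fresh samples and try again. We call the $D+1$ rounds together with this test an {\em attempt}.

\begin{lemma}\label{lem:correct}
When $\Freeze(W,f)$ returns, $\Dist(W,f)$ is frozen. Whatever happened before, each attempt is the last one with probability at least $1/2$.
\end{lemma}
\begin{proof}
We use induction on $m$. The case $m\le\sqrt n$ is clear. Otherwise the recursive calls are on smaller sets, so Lemma~\ref{lem:job} does freeze the final job. Lemma~\ref{lem:repair}, with $f'=f$ and $\calC$ the set of all walks, then gives $\Dist_{G^+}(W,f)\ge\Dist_{G^-}(W,f)$. Equality follows by monotonicity.

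For the second claim, suppose that the event of Lemma~\ref{lem:climb} occurs, and let $v\notin E$. As the graphs are undirected, $d^-(u,v)=d^+(u,v)$ for every $u$. Hence $v\notin U$. So $U\subseteq E$ and $|U|\le k$.
\end{proof}

\begin{lemma}\label{lem:time}
$\Freeze(V,f)$ runs in $T(n)\,(\log n)^{O(\log\log n)}$ expected time.
\end{lemma}
\begin{proof}
Consider one call, excluding the work inside its recursive calls. All expectations below are conditioned on the state at the start of the call. If $m\le\sqrt n$, the call takes $O(n)$ time and $O(\log n)$ decision calls, so let $m>\sqrt n$.

An attempt constructs and evaluates $(D+1)N=O(K\log^2n)$ jobs. By (L4) and~\eqref{eq:K}, this takes $O(K^3\,T(m)\log^2n)=O(T(n)\log^2n)$ expected time. By Lemma~\ref{lem:sample}, the attempt freezes $O(D\log N)=O(\log^2n)$ jobs in expectation. The expected number of attempts is at most two, and a decision call takes $O(T(n))$ expected time. By Lemmas~\ref{lem:step}, \ref{lem:job}, and~\ref{lem:ladder}, the call therefore takes $O(T(n)\log^4n)$ expected time, decision calls included, and makes $O(\log^2n)$ recursive calls in expectation.

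If a call on $m$ vertices makes a call on $m'\ge1$ vertices, then $m'\le m/K$, and so
\[
\log(n/m')\ \ge\ 1+\tfrac43\log(n/m).
\]
Hence $\log(n/m)\ge(4/3)^{i-1}$ for every nonempty call at depth $i\ge1$. A call with $\log(n/m)\ge\frac12\log n$ does not recurse, so the depth is $O(\log\log n)$.

Let $\tau_i$ be the supremum, over all starting states, of the expected total time of a call at depth $i$. Given everything that precedes it, each of its recursive calls takes expected time at most $\tau_{i+1}$. Thus $\tau_i\le O(T(n)\log^4n)+O(\log^2n)\,\tau_{i+1}$, and the lemma follows.
\end{proof}

To solve the RSP problem, we call $\Freeze(V,f)$ with $f(s)=0$ and $f(v)=\infty$ for $v\ne s$. Since $r_1<r^*$ and $s\ne t$, the distance from $s$ to $t$ in $G^-$ exceeds $\lambda$. After the call, the same is true in $G^+$. If $r^*<r_2$, then $G^+$ would contain $G_{r^*}$ and hence an $s$-$t$ path of length at most $\lambda$, a contradiction. So $r^*=r_2$. We have obtained the following theorem.

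\begin{theorem}\label{thm:general}
Consider $n$ vertices with symmetric real keys and symmetric nonnegative real weights, each computable in constant time. Suppose that $\Step$ and $\Dist$ can be computed on any $m$ vertices of any threshold graph in $O(T(m))$ expected time, where $T(m)\ge m$ and $T(m)/m$ is nondecreasing. Then the reverse shortest path problem can be solved by a Las Vegas algorithm in $T(n)\,(\log n)^{O(\log\log n)}$ expected time.
\end{theorem}

\section{The general case -- building the ladder}
\label{sec:ladder}

In this section, we prove Lemma~\ref{lem:ladder}. We fix a minimum spanning forest, use it to define at most $K$ vertex sets, and then define the classes in terms of these sets.

\subsection{Fixing a minimum spanning forest}

\begin{lemma}\label{lem:msf}
With $O(\log^4n)$ decision calls and $O(T(n)\log^3n)$ further time, both in expectation, we can shrink the interval and compute a forest $F\subseteq G^-[W]$ that is a minimum spanning forest of $G^+[W]$ at all later times.
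\end{lemma}
\begin{proof}
We run Bor\r{u}vka's algorithm, which has $O(\log n)$ phases. In a phase, we give the components of the current forest distinct names of $O(\log n)$ bits. For each bit position and each value of the bit, let $f'$ be $0$ on the components whose name has that value in that position, and $\infty$ elsewhere. We freeze $\Step(W,f')$ by Lemma~\ref{lem:step} and evaluate it in $G^-$. For each vertex $v$ labeled $\infty$, this gives an edge of $G^-$ that is a lightest edge of $G^+$ from $v$ to a vertex labeled $0$, if $G^+$ has such an edge.

Any two names differ in some bit. So for every component that has an outgoing edge in $G^+$, we find a lightest such edge that lies in $G^-$. We add these edges to the forest. As usual, ties may create cycles of edges of equal weight among the components, and we drop one edge from each.

The chosen edges stay in $G^-$, and $G^+$ only loses edges. Hence the whole run remains a valid run of Bor\r{u}vka's algorithm on every later $G^+[W]$. We applied Lemma~\ref{lem:step} $O(\log^2n)$ times.
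\end{proof}

For a real $\sigma\ge0$, a {\em $\sigma$-cluster} is the vertex set of a component of the forest formed by the edges of $F$ with weight at most $\sigma$. Isolated vertices count as components. The following facts hold from now on.
\begin{enumerate}
\item[(F1)] The two ends of an edge of $G^+$ with weight at most $\sigma$ lie in the same $\sigma$-cluster. This is the cycle property of minimum spanning forests.
\item[(F2)] Two vertices of a $\sigma$-cluster are at distance at most $m\sigma$ in both $G^-$ and $G^+$, because both graphs contain $F$.
\end{enumerate}

\subsection{Removing large clusters}

Let $V_1=W$. For $j=1,2,\ldots$, we proceed as follows. If some cluster contains more than $k$ vertices of $V_j$, let $q_j$ be the least $\sigma\ge0$ for which a $\sigma$-cluster does, and let $C_j$ be such a $q_j$-cluster. Let $\widehat C_j$ be the $(mq_j)$-cluster containing $C_j$, and set
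\[
X_j=V_j\cap\widehat C_j,\qquad V_{j+1}=V_j\setminus C_j.
\]
If no cluster contains more than $k$ vertices of $V_j$, we set $p=j$, $q_p=\infty$, and $X_p=V_p$, and stop.

Every step but the last removes more than $k=m/K$ vertices, so $p\le K$. The sets $V_j$ decrease, so $q_1\le q_2\le\cdots\le q_p$. The sets $X_j$ cover $W$, because $X_j\supseteq V_j\setminus V_{j+1}$ for $j<p$. Each step can be done by merging components along the sorted edges of $F$, so the total time is $O(Km\log m)=O(n\log n)$.

\begin{lemma}\label{lem:pieces}
From any shortest path $Q$ of $G^+[W]$, one can delete fewer than $2K$ edges so that each remaining piece lies inside one of the sets $X_j$.
\end{lemma}
\begin{proof}
For each $j<p$ such that $Q$ meets $C_j$, let $S_j$ be the subpath of $Q$ from its first to its last vertex in $C_j$. Delete the edges of $Q$ immediately before and after each $S_j$. These are at most $2(p-1)<2K$ edges. For each $j$, every remaining piece is either contained in $S_j$ or disjoint from it.

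A piece that is disjoint from all $S_j$ avoids all $C_j$, and so lies in $V_p=X_p$. For any other piece, let $j$ be the least index such that $S_j$ contains it. The piece avoids $C_1,\ldots,C_{j-1}$, so it lies in $V_j$. The path $S_j$ is a shortest path between two vertices of $C_j$, so $|S_j|\le mq_j$ by (F2). In particular, each of its edges has weight at most $mq_j$. By (F1), $S_j$ lies in $\widehat C_j$. Hence the piece lies in $X_j$.
\end{proof}

\subsection{Defining the classes}

Let $H=\lceil2\log m\rceil$ and $H'=\lceil\log(2K)\rceil$. We define two sequences of classes.
\begin{itemize}
\item For $0\le h\le H$, the class $\calA_h$ consists of the trivial walks and of all walks that, for some $j$, lie inside $X_j$ and have length less than $2^hq_j$.
\item For $0\le h\le H'$, the class $\calB_h$ consists of the walks from which one can delete fewer than $2^h$ edges (counted with multiplicity) so that each remaining piece lies inside one of the sets $X_j$.
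\end{itemize}
These sets are closed under reversal and under taking subwalks. They contain all trivial walks, since the $X_j$ cover $W$. The ladder is
\[
\calA_0,\ldots,\calA_H,\calB_0,\ldots,\calB_{H'},
\]
so $D=H+H'+1=O(\log n)$. We verify the four properties.

\paragraph{Property (L1).}
Fix $a$, and let $i$ be the largest index with $a\in V_i$. Consider an improving walk of $\calA_0$ from $a$ to a vertex $b$. It is not trivial, so for some $j\le i$ it lies inside $X_j$ and all its edges are lighter than $q_j$. In particular, $q_i\ge q_j>0$.

Let $Y$ be the set of vertices reachable from $a$ along edges of $F$ that are lighter than $q_i$. This set depends only on $a$. It is a $\sigma$-cluster for some $\sigma<q_i$, so $|Y\cap V_i|\le k$ by the choice of $q_i$ (or by the stopping rule, if $i=p$). By (F1), $b\in Y$.

It remains to show that $b\in V_i$. We know that $b\in X_j\subseteq V_j$. For $j\le l<i$, the vertices $a$ and $b$ lie in the same $q_l$-cluster, by (F1) and $q_l\ge q_j$. Since $a\notin C_l$, also $b\notin C_l$. Hence $b\in V_i$, and $U_0(a)\subseteq Y\cap V_i$.

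\paragraph{Property (L2).}
Let $Q\in\calA_h\setminus\calA_{h-1}$, with $h\ge1$. Then $Q$ lies inside some $X_j$ with $2^{h-1}q_j\le|Q|<2^hq_j$. Let $e$ be the edge at which the length of a prefix of $Q$ first reaches $2^{h-1}q_j$. The parts before and after $e$ are both shorter than $2^{h-1}q_j$. So $Q$ splits over $\calA_{h-1}$.

Next let $Q\in\calB_0$ be improving, so that $Q$ lies inside some $X_j$. If $j=p$, then $Q\in\calA_H$ because $q_p=\infty$. If $j<p$, then its ends $a$ and $b$ lie in $\widehat C_j$, and (F2) gives
\[
|Q|<d^-(a,b)\le m^2q_j\le2^Hq_j.
\]
Again $Q\in\calA_H$.

Finally, let $Q\in\calB_h\setminus\calB_{h-1}$, with $h\ge1$. The number of its deleted edges is at least $2^{h-1}$ and less than $2^h$. Let $e$ be the $2^{h-1}$-th of them. The parts before and after $e$ each contain fewer than $2^{h-1}$ deleted edges, so $Q$ splits over $\calB_{h-1}$.

\paragraph{Property (L3).}
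This follows from Lemma~\ref{lem:pieces}, since $2^{H'}\ge2K$.

\paragraph{Property (L4).}
We compute $d^-(a,\cdot)$ by one $\Dist$ operation. An improving walk of $\calA_h$ leads from $a$ to $b$ if and only if, for some $j$ with $a,b\in X_j$, their distance in $G^+[X_j]$ is less than $\min\{2^hq_j,d^-(a,b)\}$. So for $\calA_h$, at most $p\le K$ further $\Dist$ operations suffice.

For $\calB_h$, define an operation $B$ on labelings of $W$ by
\[
B(f')(v)=\min_{j:\,v\in X_j}\Dist_{G^+}\bigl(X_j,f'|_{X_j}\bigr)(v).
\]
Start with the labeling that is $0$ at $a$ and $\infty$ elsewhere, and apply $B$. Then, $2^h-1$ times, apply $\Step_{G^+}$ followed by $B$. The resulting label of $b$ is the least length of a walk in $G^+$ from $a$ to $b$ made of at most $2^h$ pieces, each inside some $X_j$, in which consecutive pieces are joined by an edge or share their end vertex. These are exactly the walks of $\calB_h$ in $G^+$ from $a$ to $b$, because a shared vertex can be replaced by deleting the next edge. Comparing the labels with $d^-(a,\cdot)$ gives the required set. Since $2^h\le4K$ and $p\le K$, we use $O(K^2)$ operations, each on at most $m$ vertices.

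\medskip
This proves Lemma~\ref{lem:ladder} and completes the proof of Theorem~\ref{thm:general}.

\section{Unit-disk graphs and disk graphs}
\label{sec:disk}

In this section, each vertex $u$ is a disk with center $c_u$ and radius $\rho_u\ge0$. The disks may overlap. Let
\[
\gamma(u,v)=\lVert c_u-c_v\rVert-\rho_u-\rho_v,\qquad\kappa(u,v)=\max\{\gamma(u,v),0\}.
\]
The weight $w(u,v)$ is either the {\em center distance} $\lVert c_u-c_v\rVert$ or the {\em gap} $\kappa(u,v)$. When all radii are zero, both choices give the weighted unit-disk graph.

To apply Theorem~\ref{thm:general}, we need $\Step$ and $\Dist$ in near-linear time. We follow the method of Kaplan et al.~\cite{KKSS}; the sorting argument also appears in the algorithm of Wang and Xue~\cite{WX}. We give the details because we need arbitrary initial labels. Two known results are used.

\begin{enumerate}
\item[(D1)] A set of at most $m$ points in the plane, each with a real additive weight, can be maintained under insertions and deletions so that the point minimizing its weight plus its Euclidean distance to a query point can be reported. Each operation takes $\log^{O(1)}m$ amortized expected time~\cite{KMRSS,Liu}.
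\item[(D2)] Let $\varphi$ be any function on pairs of a red and a blue object. Suppose that a set of objects of either color can be maintained under insertions, deletions, and queries for the element minimizing $\varphi$ with a given object of the other color, in amortized time $\tau$ per operation. Then the red-blue pair minimizing $\varphi$ among at most $m$ objects can be maintained in $O(\tau\log^2m)$ amortized time per update~\cite{Eppstein}.
\end{enumerate}

Fix a threshold graph $G$. Its edges are defined by a condition $\kappa\le r$ or $\kappa<r$. If $\kappa=0$ violates the condition, then $G$ has no edges and both operations are trivial. Otherwise, all pairs with $\gamma\le0$ are adjacent. Moreover, if $u$ is adjacent to $v$ and $\gamma(u',v)\le\gamma(u,v)$, then so is $u'$. We may regard each disk as adjacent to itself with weight zero, since this changes neither $\Step$ nor $\Dist$.

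\begin{lemma}\label{lem:nn}
A set $S$ of at most $m$ disks with real labels $f(u)$ can be maintained under insertions and deletions so that, for a query disk $v$, we can find a neighbor $u\in S$ of $v$ minimizing $f(u)+w(u,v)$, or report that $v$ has no neighbor in $S$. Each operation takes $\log^{O(1)}m$ amortized expected time.
\end{lemma}
\begin{proof}
Let $g(u)=f(u)+\rho_u$ for center distances and $g(u)=f(u)$ for gaps. We store the disks in a weight-balanced tree in the order $u_1,u_2,\ldots$ of nondecreasing $g$. Each node keeps two structures of type (D1) for the disks below it. The first has additive weights $-\rho_u$ and minimizes $\gamma(u,v)$. The second has additive weights $g(u)-\rho_u$ and minimizes $g(u)+\gamma(u,v)$. With partial rebuilding, an update takes polylogarithmic amortized expected time.

Given $v$, we descend the tree using the first structures to find the first neighbor $u_i$ of $v$, if there is one. Using the second structures at $O(\log m)$ nodes, we can minimize $g(u)+\gamma(u,v)$ over any range of positions starting at $i$. The minimizer $u$ satisfies
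\[
g(u)\ge g(u_i)\quad\text{and}\quad g(u)+\gamma(u,v)\le g(u_i)+\gamma(u_i,v).
\]
Hence $\gamma(u,v)\le\gamma(u_i,v)$, and $u$ is a neighbor of $v$.

For center distances, $f(u)+w(u,v)=g(u)+\gamma(u,v)+\rho_v$. So the minimizer over all positions from $i$ on is the answer.

For gaps, we also find the first position $i'\ge i$ with $\gamma(u_{i'},v)\le0$. The disk $u_{i'}$ is a neighbor of $v$ with weight zero, so no later disk is better. At positions $i,\ldots,i'-1$ we have $f(u)+w(u,v)=g(u)+\gamma(u,v)$. The answer is the better of $u_{i'}$ and the minimizer over this range. If $i'$ does not exist, we use all positions from $i$ on.
\end{proof}

\begin{lemma}\label{lem:ops}
On any $m$ disks, $\Step$ and $\Dist$ can be computed in $O(m\log^{O(1)}m)$ expected time.
\end{lemma}
\begin{proof}
For $\Step$, we insert the disks with finite labels into the structure of Lemma~\ref{lem:nn} and query it with every disk.

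For $\Dist$, we run Dijkstra's algorithm. Settled disks are red and carry their final labels $\delta(u)$, and the other disks are blue. Let $\varphi(u,v)=\delta(u)+w(u,v)$ if the red disk $u$ and the blue disk $v$ are adjacent, and let $\varphi(u,v)=\infty$ otherwise. Lemma~\ref{lem:nn} answers queries on sets of red disks. With all labels set to zero, it also answers queries on sets of blue disks. So (D2) maintains the pair minimizing $\varphi$.

In each iteration we compare this minimum with the least initial label of a blue disk, which we read from a sorted list. The smaller value is the final label of the corresponding blue disk, and that disk becomes red. We stop when both values are infinite. There are $O(m)$ updates in total.
\end{proof}

Lemma~\ref{lem:ops} lets us apply Theorem~\ref{thm:general} with $T(m)=m\log^c(m+2)$ for a constant $c$. This gives our main results.

\begin{theorem}\label{thm:unit}
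The reverse shortest path problem for weighted unit-disk graphs on $n$ points in the plane can be solved by a Las Vegas algorithm in $n(\log n)^{O(\log\log n)}$ expected time.
\end{theorem}

\begin{theorem}\label{thm:disk}
The reverse shortest path problem for weighted disk graphs on $n$ disks of arbitrary radii, with either center distances or gaps as weights, can be solved by a Las Vegas algorithm in $n(\log n)^{O(\log\log n)}$ expected time.
\end{theorem}

\section{Concluding remarks}
\label{sec:con}

We have shown that the weighted RSP problem can be solved within a factor $(\log n)^{O(\log\log n)}$ of the time for shortest path computations, and hence in $n^{1+o(1)}$ time for unit-disk graphs and disk graphs.

The procedure $\Freeze$ fixes all distances from $s$, and it learns about $r^*$ only through the decision algorithm. So the same bound holds for any condition on these distances that stays true when they decrease and can be tested in near-linear time. Examples are a bound on the largest distance from $s$, which is the single-source version considered in~\cite{WZ}, and a bound on the sum of the distances from $s$. Several sources with initial offsets are handled by the choice of $f$. Unit weights are covered as well: in Lemma~\ref{lem:nn}, take $g=f$ and return $u_i$.

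Our overhead is larger than polylogarithmic, because each of the $O(\log\log n)$ levels of the recursion multiplies the number of calls by $O(\log^2n)$. Whether the weighted problem can be solved in $\tilde O(n)$ time remains open. It also remains open whether our bound can be achieved deterministically, and whether Theorem~\ref{thm:general} holds for directed graphs with arbitrary nonnegative weights.

\end{document}
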